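\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\providecommand{\area}{\mathop{\rm area}\nolimits}
\providecommand{\R}{{\mathbb{R}}}
\providecommand{\Z}{{\mathbb{Z}}}
\providecommand{\N}{{\mathbb{N}}}
\providecommand{\FF}{{\mathcal{F}}}
\providecommand{\BB}{{\mathcal{B}}}
\providecommand{\CC}{{\mathcal{C}}}
\providecommand{\II}{{\mathcal{I}}}
\providecommand{\RR}{{\mathcal{R}}}
\providecommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[]{The correlations of Farey fractions by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Boca and Zaharescu on the
existence and the form of all correlation measures of the Farey fractions.
\end{abstract}

\maketitle

\section{Introduction}

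Interest in the distribution of Farey fractions goes back to Franel and Landau
(\cite{Fra}, \cite{Lan}), who recast the Riemann hypothesis as a bound on the
deviation of these fractions from equally spaced points. At the scale of the
average gap their behaviour is well understood. The limiting law of one gap was
found by Hall \cite{Hall}, that of several consecutive gaps by Augustin, Boca,
Cobeli and Zaharescu \cite{ABCZ}, and the correlations of every level by Boca
and Zaharescu \cite{BZ}. In this note we derive the last result from one
unimodular substitution and the density $6/\pi^2$ of the primitive points of
$\Z^2$.

Let $\FF_Q$ be the set of reduced fractions $a/q$ with $0<a\leq q\leq Q$, and
let $N$ be its cardinality. Fix $\nu\geq 2$. A \emph{box} is a product
$\BB\subset\R^{\nu-1}$ of bounded intervals, with or without their endpoints.
Put
\begin{equation*}
\RR^{(\nu)}_Q(\BB)=\frac1N\,\#\Big\{(x_1,\dots,x_\nu)\in\FF_Q^\nu :
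x_i\ \text{distinct},\
(x_j-x_{j+1})_{j=1}^{\nu-1}\in\frac1N\,\BB+\Z^{\nu-1}\Big\}.
\end{equation*}
If $\RR^{(\nu)}_Q(\BB)\to\RR^{(\nu)}(\BB)$ as $Q\to\infty$ for every box $\BB$,
then $\RR^{(\nu)}$ is the \emph{$\nu$-level correlation measure} of
$(\FF_Q)_Q$. The density $g_2$ of $\RR^{(2)}$ is the \emph{pair correlation
function}.

Given $A,B\in\Z^{\nu-1}$, we set $(A_\nu,B_\nu)=(1,0)$ and
$L_j=A_jy-B_jx$ for $1\leq j\leq\nu$, so that $L_\nu=y$. On the convex region
\begin{equation*}
\Omega_{A,B}=\big\{(x,y): 0<x\leq y\leq 1,\ 0<L_j\leq 1\ \text{for all } j\big\}
\end{equation*}
we define
\begin{equation}\label{1.1}
u_j=\frac{B_j}{yL_j},\qquad
\Phi_{A,B}=\frac{3}{\pi^2}\,(u_1-u_2,\dots,u_{\nu-1}-u_\nu).
\end{equation}
Note that $u_\nu=0$. Let
$\Omega_{A,B,\Lambda}=\Omega_{A,B}\cap\{y\geq 3/(\pi^2\Lambda)\}$ for
$\Lambda>0$. These are the maps and regions of \cite{BZ}, except that we drop
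the null set $x=0$. Finally, let $\II$ be the set of those $(A,B)$ for which the
vectors $(A_j,B_j)$, $1\leq j\leq\nu-1$, are primitive, pairwise distinct, and
have $B_j\neq 0$.

\begin{theorem}[Boca and Zaharescu]\label{T1}
The sequence $(\FF_Q)_Q$ has a $\nu$-level correlation measure for every
$\nu\geq2$. Its value on an arbitrary box $\BB\subset\R^{\nu-1}$ is
\begin{equation}\label{1.2}
\RR^{(\nu)}(\BB)=2\sum_{(A,B)\in\II}
\area\big(\Omega_{A,B}\cap\Phi_{A,B}^{-1}(\BB)\big),
\end{equation}
where only finitely many terms are nonzero. In particular, if
$\BB\subset(0,\Lambda)^{\nu-1}$, then
\begin{equation}\label{1.3}
\RR^{(\nu)}(\BB)=2\sum_{\substack{A,B\in\N^{\nu-1}\\ \gcd(A_j,B_j)=1\\
j=1,\dots,\nu-1}}
\area\big(\Omega_{A,B,\Lambda}\cap\Phi_{A,B}^{-1}(\BB)\big).
\end{equation}
\end{theorem}

\begin{remark}
(i) The formula stated in \cite{BZ} is \eqref{1.3}. The argument below treats
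all boxes at once, including those which meet a coordinate hyperplane.

(ii) It also shows that the rate of convergence is $O_\BB(Q^{-1}\log Q)$; see
Remark \ref{R2}. In \cite{BZ} this rate is obtained for smooth test functions.
\end{remark}

The second theorem of \cite{BZ} follows from the case $\nu=2$ by a change of
variable.

\begin{theorem}[Boca and Zaharescu]\label{T2}
The function $g_2$ exists and is even. For $\lambda>0$,
\begin{equation}\label{1.4}
g_2(\lambda)=\frac{6}{\pi^2\lambda^2}\sum_{1\leq k<\frac{\pi^2\lambda}{3}}
\varphi(k)\log\frac{\pi^2\lambda}{3k},
\end{equation}
and $g_2(\lambda)=1+O(\lambda^{-1})$ as $\lambda\to\infty$.
\end{theorem}

The proof of Theorem \ref{T1} in \cite{BZ} smooths the count, expands it in a
Fourier series, evaluates exponential sums over $\FF_Q$ by means of the Mertens
function, and applies Poisson summation. It ends with a weighted count of
primitive points and $\nu-1$ M\"obius inversions. The same scheme is followed in
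\cite{CCC} for fractions with restricted denominators. For $\nu=2$, Boca and
Siskaki \cite{BS} gave a direct count based on bounds for Kloosterman sums,
which also covers subintervals and congruence conditions. Marklof \cite{Mar} and
Athreya and Cheung \cite{AC} obtain local statistics of $\FF_Q$ from
equidistribution in the space of lattices.

The ingredients of our proof come from this literature. The passage from $a/q$
to $(\bar a,q)$, where $a\bar a\equiv1\pmod q$, and the denominators
$Aq-B\bar a$ appear at a late stage of \cite{BZ}. The matrix in Section 2 is
the one which describes the lattice attached to a Farey point in \cite{Mar} and
\cite{AC}. Fixing the relative position of the points and summing over it last
is also the strategy of \cite{BPPZ} for hyperbolic angles. Our contribution is
to make the substitution at the outset. It then gives an exact identity whose
terms already match those of \eqref{1.2}, so that no smoothing, harmonic
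analysis or dynamics is needed.

\section{An exact expression for the correlation counts}

For $D\subset(0,1]^2$ and $\CC\subset\R^{\nu-1}$ we write
\begin{gather*}
P_Q(D)=\#\big\{(b,q)\in\Z^2\cap QD:\gcd(b,q)=1\big\},\\
D_{A,B}(\CC)=\Omega_{A,B}\cap\Phi_{A,B}^{-1}(\CC),
\qquad t=t_Q=\frac{\pi^2N}{3Q^2}.
\end{gather*}
Fix a box $\BB\subset[-K,K]^{\nu-1}$. We show that, as soon as $N>\nu K$,
\begin{equation}\label{2.1}
N\,\RR^{(\nu)}_Q(\BB)=\sum_{(A,B)\in\II}P_Q\big(D_{A,B}(t^{-1}\BB)\big).
\end{equation}

The left side is the number of tuples of distinct rationals
$\gamma_1,\dots,\gamma_\nu$ with denominators at most $Q$ such that
\begin{equation}\label{2.2}
\gamma_\nu\in\FF_Q,\qquad
N(\gamma_1-\gamma_2,\dots,\gamma_{\nu-1}-\gamma_\nu)\in\BB.
\end{equation}
Indeed, the sides of $\frac1N\BB$ are shorter than $1$, so each tuple $(x_j)$
counted by $\RR_Q^{(\nu)}(\BB)$ has exactly one lift $\gamma_j\in x_j+\Z$
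satisfying \eqref{2.2}. Conversely, \eqref{2.2} forces
$|\gamma_i-\gamma_j|<1$, so distinct $\gamma_j$ remain distinct modulo $1$.

Write $\gamma_\nu=a/q$, and define integers $b,m$ by $ab-mq=1$ and $0<b\leq q$.
Since inversion permutes the units modulo $q$, the map $a/q\mapsto(b,q)$ is a
bijection from $\FF_Q$ onto the primitive points with $0<b\leq q\leq Q$. The
substitution
\begin{equation*}
\begin{pmatrix}a_j\\ q_j\end{pmatrix}=
\begin{pmatrix}a&-m\\ q&-b\end{pmatrix}
\begin{pmatrix}A_j\\ B_j\end{pmatrix}
\end{equation*}
has determinant $-1$, so it permutes the primitive vectors of $\Z^2$. It also
gives $a_jq-aq_j=B_j$. Hence the rationals $\gamma_j=a_j/q_j$ with denominator
at most $Q$ correspond bijectively to the primitive vectors $(A_j,B_j)$ with
$0<A_jq-B_jb\leq Q$, and
\begin{equation}\label{2.3}
\gamma_j-\gamma_\nu=\frac{B_j}{q(A_jq-B_jb)}
=\frac{1}{Q^2}\,u_j\Big(\frac bQ,\frac qQ\Big).
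\end{equation}
The numbers $\gamma_1,\dots,\gamma_\nu$ are distinct exactly when
$(A,B)\in\II$. The inequalities on $b$, $q$ and the $q_j$ say that
$(b/Q,q/Q)\in\Omega_{A,B}$. By \eqref{2.3}, the second condition in \eqref{2.2}
says that $t\,\Phi_{A,B}(b/Q,q/Q)\in\BB$. Counting the points $(b,q)$ for each
fixed $(A,B)$ gives \eqref{2.1}.

\section{Proof of Theorem \ref{T1}.}

We first recall the classical fact that, if $D\subset(0,1]^2$ has boundary of
area zero, then
\begin{equation}\label{3.1}
\lim_{Q\to\infty}\frac{P_Q(D)}{N}=2\area(D).
\end{equation}
To see this, let $n(R)=\#(\Z^2\cap RD)$. Then $n(R)\leq R^2$ for all $R>0$, and
the Riemann sums $n(R)/R^2$ tend to $\area(D)$ as $R\to\infty$. M\"obius
inversion and dominated convergence yield
\begin{equation}\label{3.2}
\frac{P_Q(D)}{Q^2}=\sum_{d\geq1}\frac{\mu(d)}{d^2}\cdot\frac{n(Q/d)}{(Q/d)^2}
\longrightarrow\frac{6}{\pi^2}\area(D).
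\end{equation}
The triangle $0<x\leq y\leq1$ gives $N\sim3Q^2/\pi^2$. This proves \eqref{3.1},
and also shows that $t\to1$.

To apply \eqref{3.1} in \eqref{2.1} we need two observations. The first is that
\emph{for bounded $\CC$, only finitely many of the sets $D_{A,B}(\CC)$,
$(A,B)\in\II$, are nonempty.} Indeed, on $\Omega_{A,B}$ we have, for $j<\nu$,
\begin{equation*}
1\leq|B_j|=yL_j|u_j|\leq|u_j|,\qquad
|A_j|=\frac{|L_j+B_jx|}{y}\leq\frac{2|B_j|}{y}\leq2|u_j|.
\end{equation*}
As $u_j$ is $\pi^2/3$ times the sum of the last $\nu-j$ coordinates of
$\Phi_{A,B}$, it is bounded in terms of $\CC$ on $D_{A,B}(\CC)$. Therefore
\begin{equation*}
\rho(\CC)=2\sum_{(A,B)\in\II}\area\big(D_{A,B}(\CC)\big)
\end{equation*}
defines a Borel measure on $\R^{\nu-1}$ which is finite on bounded sets.

The second is that \emph{$\rho(\partial\CC)=0$ for every box $\CC$.} Indeed,
\eqref{1.1} gives
\begin{equation}\label{3.3}
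u_j-u_{j+1}=\frac{A_{j+1}B_j-A_jB_{j+1}}{L_jL_{j+1}},\qquad 1\leq j\leq\nu-1.
\end{equation}
If $(A,B)\in\II$ and $\Omega_{A,B}\neq\emptyset$, the numerator is nonzero: the
primitive vectors $(A_j,B_j)$ and $(A_{j+1},B_{j+1})$ are not equal, and they
are not opposite because $L_j,L_{j+1}>0$ on $\Omega_{A,B}$. So each level set
of each coordinate of $\Phi_{A,B}$ lies on a hyperbola, and $D_{A,B}(\partial\CC)$
has area zero.

By continuity of $\Phi_{A,B}$, the boundary of $D_{A,B}(\CC)$ is contained in
$\partial\Omega_{A,B}\cup D_{A,B}(\partial\CC)$. Thus \eqref{3.1} applies to
$D_{A,B}(\CC)$ for every box $\CC$.

Now let $\BB_\eps^+$ and $\BB_\eps^-$ be the boxes obtained by moving each face
of $\BB$ a distance $\eps>0$ outwards and inwards, respectively; the second may
be empty. Since $t\to1$, we have
$\BB_\eps^-\subset t^{-1}\BB\subset\BB_\eps^+$ for large $Q$. Inserting this in
\eqref{2.1} and applying \eqref{3.1} to the finitely many nonempty sets
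$D_{A,B}(\BB_\eps^\pm)$, we obtain
\begin{equation*}
\rho(\BB_\eps^-)\leq\liminf_{Q\to\infty}\RR_Q^{(\nu)}(\BB)
\leq\limsup_{Q\to\infty}\RR_Q^{(\nu)}(\BB)\leq\rho(\BB_\eps^+).
\end{equation*}
As $\eps\to0$ both outer terms tend to $\rho(\BB)$, because
$\rho(\partial\BB)=0$. This proves that $\RR^{(\nu)}$ exists and is given by
\eqref{1.2}.

Finally, let $\BB\subset(0,\Lambda)^{\nu-1}$. At any point of $D_{A,B}(\BB)$ we
have $u_1>\dots>u_{\nu-1}>0$. Hence the vectors $(A_j,B_j)$, $j<\nu$, are
distinct, $B_j\geq1$, and $A_j>B_jx/y>0$. Moreover
$\pi^2\Lambda/3>u_{\nu-1}\geq1/y$, so the point lies in
$\Omega_{A,B,\Lambda}$. The sums \eqref{1.2} and \eqref{1.3} therefore have the
same nonzero terms. \qed

\begin{remark}\label{R2}
A few more lines give the rate of convergence. By \eqref{3.3}, the set
$D_{A,B}(t^{-1}\BB)$ is cut out of $\Omega_{A,B}$ by confining each product
$L_jL_{j+1}$ to an interval. The parts of $\Omega_{A,B}$ where
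$L_jL_{j+1}>s$, or $L_jL_{j+1}\geq s$, are convex. So the indicator function of
$D_{A,B}(t^{-1}\BB)$ is a signed sum of at most $2^{\nu-1}$ indicator functions
of convex sets. For convex $D\subset(0,1]^2$ one has
$n(R)=R^2\area(D)+O(R)$ for all $R>0$, with an absolute constant. As $n(R)=0$
for $R<1$, the error in \eqref{3.2} is then $O(Q^{-1}\log Q)$. In particular
$t=1+O(Q^{-1}\log Q)$, and \eqref{2.1} gives
\begin{equation*}
\RR_Q^{(\nu)}(\BB)=\rho(t^{-1}\BB)+O_\BB(Q^{-1}\log Q).
\end{equation*}
The coordinates of $\Phi_{A,B}$ are nonzero and homogeneous of degree $-2$. On
each ray from the origin, the sets $D_{A,B}(t^{-1}\BB)$ and $D_{A,B}(\BB)$
therefore differ only within at most $2(\nu-1)$ segments whose endpoints have
ratio $\sqrt t$. Integrating in polar coordinates, we find that
$\rho(t^{-1}\BB)=\rho(\BB)+O_\BB(|t-1|)$. Hence
$\RR_Q^{(\nu)}(\BB)=\RR^{(\nu)}(\BB)+O_\BB(Q^{-1}\log Q)$.
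\end{remark}

\section{Proof of Theorem \ref{T2}.}

The measure $\RR^{(2)}$ is even, as one sees by exchanging $x_1$ and $x_2$, and
it has no atoms by Section 3. It is thus enough to evaluate it on a bounded
interval $I\subset(0,\infty)$. In \eqref{1.2} only the terms with $B=k\geq1$
contribute. We replace $x$ by $z=Ay-kx$, so that $dx\,dy=k^{-1}dz\,dy$. The
condition $0<x\leq y$ becomes
\begin{equation*}
\frac zy<A\leq\frac zy+k.
\end{equation*}
For each $(y,z)\in(0,1]^2$ this holds for $k$ consecutive integers $A$, of which
$\varphi(k)$ are coprime to $k$. Consequently
\begin{equation*}
\RR^{(2)}(I)=2\sum_{k\geq1}\frac{\varphi(k)}{k}\,
\area\Big\{(y,z)\in(0,1]^2:\frac{3k}{\pi^2yz}\in I\Big\}.
\end{equation*}
For $0<w<1$, the part of the unit square where $yz\leq w$ has area $w-w\log w$,
so $yz$ has density $\log(1/w)$ on $(0,1)$. Substituting $w=3k/(\pi^2\lambda)$,
we get
\begin{equation*}
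\RR^{(2)}(I)=2\sum_{k\geq1}\frac{\varphi(k)}{k}
\int\limits_{I\cap(3k/\pi^2,\infty)}
\frac{3k}{\pi^2\lambda^2}\,\log\frac{\pi^2\lambda}{3k}\,d\lambda,
\end{equation*}
which is \eqref{1.4}.

The behaviour at infinity is obtained in \cite{BZ} by a contour integration due
to Hall. It can also be seen directly. For $Y\geq1$,
\begin{equation*}
\begin{split}
W(Y):=\sum_{m\leq Y}m\log\frac Ym
&=\int_1^Y\frac{\lfloor s\rfloor(\lfloor s\rfloor+1)}{2s}\,ds\\
&=\int_1^Y\Big(\frac s2+\frac12-\{s\}+O\Big(\frac1s\Big)\Big)ds
=\frac{Y^2}{4}+O(1+\log Y),
\end{split}
\end{equation*}
because $\frac12-\{s\}$ has period $1$ and mean zero. We now use
$\varphi(k)=\sum_{dm=k}\mu(d)m$ and $\sum_{d\leq X}\log(X/d)\leq X$ to get, for
$X\geq1$,
\begin{equation*}
\sum_{k\leq X}\varphi(k)\log\frac Xk=\sum_{d\leq X}\mu(d)\,W\Big(\frac Xd\Big)
=\frac{X^2}{4}\sum_{d\leq X}\frac{\mu(d)}{d^2}+O(X)=\frac{3X^2}{2\pi^2}+O(X).
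\end{equation*}
Taking $X=\pi^2\lambda/3$ in \eqref{1.4} gives
$g_2(\lambda)=1+O(\lambda^{-1})$. \qed

\end{document}
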